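\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\bar\kappa}
\allowdisplaybreaks

\begin{document}
\title{Optimality of Random Codes to the Constant Order in Hamming Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For finite alphabets, the logarithm of the optimal code size in lossy compression and channel coding is known up to a bounded remainder. Determining the remainder means deciding whether a designed code can beat a random one by a constant factor. We prove that it cannot for binary sources under expected weighted Hamming distortion and for binary-input symmetric channels, provided one crossover probability of the channel or test channel lies in $[\delta_0,\frac12)$. Here $\delta_0$ is an absolute constant, very close to $\frac12$. In this range we obtain explicit expansions with remainder $o(1)$ for the binary symmetric source, the binary symmetric channel, and an excess-distortion problem with positive dispersion. The converse uses an entropy argument to constrain the joint types of codewords near a random point, and a potential function to show that making these codewords independent does no harm. At every distortion level, we also determine the excess-distortion constant of the binary symmetric source among codes whose distance distribution is at most binomial to exponential order.
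\end{abstract}

\section{Introduction}
Shannon~\cite{Sha59} showed that independently drawn codewords achieve the rate-distortion function. They also achieve the second-order term~\cite{IK11,KV12}. Recently, Tan~\cite{Tan26} proved that the minimum size of a code with excess-distortion probability $\eps$ satisfies
\begin{align}
\log M^*(n,D,\eps)=nR(D)+\sqrt{nV(D)}\,\mathsf Q^{-1}(\eps)+\tfrac12\log n+O(1) \label{eq:tan}
\end{align}
for every finite-alphabet memoryless source at interior distortion levels. The correction $\frac12\log n$ also appears under an expected distortion constraint~\cite{Pilc67,ZYW97} and in channel coding~\cite{PPV10,TT13}.

The next term raises a different kind of question. Randomly placed distortion balls of total probability $\theta$ cover a fraction $1-e^{-\theta}$ of the source space. The converses behind~\eqref{eq:tan} bound one ball at a time, so they allow the fraction $\min\{\theta,1\}$. The discrepancy is a constant in $\log M^*$. To remove it, one must either construct codes that beat random ones or show that balls always overlap as much as random balls do.

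\subsection{Our Main Contribution}
We prove a converse of the second kind. Proposition~\ref{prop:main} considers any family of Hamming balls of relative radius $\delta\in[\delta_0,\frac12)$. It says that the distance from a random point to the nearest center, truncated at any level, has asymptotically at least the mean that it has for random centers. One consequence is that the least size of a code with expected Hamming distortion $\delta$ for fair coin flips satisfies
\begin{align*}
\log \bar M=nR(\delta)+\tfrac12\log\big(2\pi n(1-2\delta)^2\big)-\gamma+\psi_1(n\delta)+o(1),
\end{align*}
where $\gamma$ is Euler's constant and $\psi_1$ is an explicit small periodic function. Another is the maximal code size of the binary symmetric channel (BSC) with crossover probability $\delta$, up to a factor $1+o(1)$.

The proof has three steps. First, we flip a bounded number of source bits and compare entropies. This constrains the joint type of the codewords near the source word. Second, the constraints show that all dependence among these codewords is controlled by their pairwise covariances, which are nonnegative. Third, we compare flipping one source bit, which preserves the source law, with moving every codeword by an independent step. Repeated independent steps lead to the Poisson bound.

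\subsection{Other Related Work}
Moulin~\cite{Moulin17} bounded the constant term of channel coding from both sides, leaving a gap of one or a few nats, including for the BSC. Kostina and Verd\'u~\cite{KV12} evaluated the sphere-covering and random coding bounds for equiprobable sources. Ordentlich~\cite{Ord25} bounded the expected distortion of random linear codes. On the Euclidean sphere, Hoehner and Kur~\cite{HK25} proved that random partial coverings are asymptotically optimal among antipodal families of $e^{o(\sqrt n)}$ caps. Mulgund~\cite{Mul26} proved a sharp comparison for Gaussian maxima. These two results use Gaussian inequalities that do not apply on the cube.

Several of our ideas have precedents. The comparison of correlated and independent steps follows the pattern of Slepian's inequality~\cite{Slep62}. Independent motions were used to identify mixed Poisson processes in~\cite{Lig78,BL16}. The nonnegativity of covariances resembles Talagrand's positivity principle~\cite{Tal11}, and Lemma~\ref{lem:pairs} resembles Newman's inequality for associated variables~\cite{New80}. None of these results is used in the proofs.

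\section{Problem Formulation and Main Results}
\subsection{Source Model and Definitions}
Logarithms are natural, $\Hb$ is the binary entropy function, $d_{\mathrm H}$ is Hamming distance, and $\mathsf Q$ is the Gaussian tail function. Codebooks are lists of $M$ words in $\{0,1\}^n$, with repetitions allowed.

Let $Z$ have full support on a finite set, and let $\delta_z\in(0,\frac12]$ for each value $z$. We consider two memoryless problems.

\emph{Source.} A source letter is $(Z,X)$, where $X$ is an independent fair bit. Reproducing it by a bit $y$ costs $w(Z)\one\{X\ne y\}$, where $w\ge0$. At the point of slope $-\lambda$ on the rate-distortion curve, the test channel has crossover probabilities $\delta_z=(1+e^{\lambda w(z)})^{-1}$, and the rate is $R=\log2-\E\Hb(\delta_Z)$. Let $D^*(n,M)$ be the least expected per-letter distortion of a codebook of size $M$.

\emph{Channel.} On input $y$, the output is $(Z,X)$, where $X\neq y$ with conditional probability $\delta_Z$. Every finite binary-input symmetric channel with positive transition probabilities is equivalent to one of this form. Let $P^*(n,M)$ be the largest average probability of correct decoding with $M$ messages.

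We write $D_\rc(n,M)$ and $P_\rc(n,M)$ for the mean performance of $M$ independent uniform codewords, with optimal encoding and decoding.

The \emph{Hamming case} is that of constant $Z$ and $w=1$. There we write $\delta$ for the crossover probability, so that $\lambda=\log\frac{1-\delta}{\delta}$. Put $m=1-2\delta$, $\sigma^2=n\delta(1-\delta)$, and
\begin{align}
\mathcal L_n(x):=nR-\lambda(x-n\delta)+\frac{(x-n\delta)^2}{2\sigma^2}+\frac12\log(2\pi nm^2)-\gamma .
\end{align}
Let $\mathcal E$ be standard exponential and $\mathcal U$ uniform on $(0,1)$, independently. Define
\begin{gather*}
S_1:=\lambda^{-1}\log\mathcal E,\qquad S_2:=\lambda^{-1}\log(\mathcal E/\mathcal U),\qquad \Theta_i(\rho):=\E\lceil\rho+S_i\rceil,\\
\psi_i(x):=\lambda\big(x-\tfrac12-\E S_i-\Theta_i^{-1}(x)\big).
\end{gather*}
Each $\Theta_i$ is continuous, strictly increasing, and commutes with integer shifts. Hence $\psi_i$ is continuous and $1$-periodic. Note that $\lambda\E S_1=-\gamma$ and $\lambda\E S_2=1-\gamma$.

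\subsection{Main Results and Discussions}
\begin{theorem}[Optimality of random codes]\label{thm:main}
There is an absolute constant $\delta_0<\frac12$ with the following property. If $\delta_a\in[\delta_0,\frac12)$ for at least one value $a$ of $Z$, then
\begin{align}
D^*(n,M)&=D_\rc(n,M)+o(1/n)&&\text{for }\log M=nR+O(\sqrt n),\label{eq:src}\\
P^*(n,M)&=P_\rc(n,M)+o(1/\sqrt n)&&\text{uniformly in }M.\label{eq:ch}
\end{align}
\end{theorem}

\begin{theorem}[Constant terms]\label{thm:const}
In the Hamming case, fix $\delta\in[\delta_0,\frac12)$ and $\eps\in(0,1)$, and put $q=\mathsf Q^{-1}(\eps)$.
\begin{enumerate}
\item[(i)] The least size of a source code with expected distortion at most $\delta$ satisfies
\[\log\bar M=\mathcal L_n(n\delta)+\psi_1(n\delta)+o(1).\]
\item[(ii)] The largest size of a code for the BSC with average error probability at most $\eps$ satisfies
\[\log M^*_{\mathrm{BSC}}=\mathcal L_n(x_n)+1+\psi_2(x_n)+o(1),\qquad x_n:=n\delta+\sigma q+\frac{m(q^2-1)}6+\frac1{2m}.\]
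\item[(iii)] For a source of two independent fair bits $(X,B)$ with distortion $\one\{X\ne y\}+B$,
\[\log M^*(n,\delta+\tfrac12,\eps)=\mathcal L_n(x'_n)+\psi_1(x'_n)+o(1),\qquad x'_n:=\lfloor n(\delta+\tfrac12)\rfloor+\frac{1-n-q\sqrt n}2 .\]
\end{enumerate}
\end{theorem}

For a codebook of size $M$, let $MA_l$ be the number of ordered pairs of distinct indices whose codewords are at distance $l$.

\begin{theorem}[All distortion levels]\label{thm:all}
In the Hamming case, fix any $\delta\in(0,\frac12)$ and $\eps\in(0,1)$. Consider codes that exceed distortion $\delta$ with probability at most $\eps$ and satisfy
\begin{align}
A_l\le e^{o(n)}\Big(1+M2^{-n}\tbinom nl\Big)\quad\text{uniformly in }l.\label{eq:spec}
\end{align}
Then
\[\log M\ge nR+\tfrac12\log(2\pi nm^2)+\lambda\big(n\delta-\lfloor n\delta\rfloor-\tfrac12\big)+\log\log\tfrac1\eps+o(1),\]
and some such codes attain equality.
\end{theorem}

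We comment on the scope of these statements.
\begin{enumerate}
\item Apart from periodic terms, the sphere-covering bound is $1-\gamma$ nats below the answer in Theorem~\ref{thm:const}(i). The sphere-packing bound is $\gamma$ nats above the answer in (ii). Part (iii) determines the remainder in~\eqref{eq:tan} for a source with four letters.
\item The hypothesis of Theorem~\ref{thm:main} concerns a single letter, which may have any positive probability. It therefore defines an open and dense class of the models above, containing examples at all rates in $(0,\log 2)$. It holds for every sufficiently fine symmetric quantization of the binary-input Gaussian channel.
\item The constant $\delta_0$ is effective, but our estimates put it extremely close to $\frac12$. For the BSC and the binary symmetric source, the unconditional results thus cover only low rates. For the excess-distortion probability of the binary symmetric source, our exact converse needs~\eqref{eq:spec} at every $\delta$.
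\item Pairwise information alone cannot give the bound $1-e^{-\theta}$. For a uniform $n\times n$ matrix $G$ and a uniform vector $x$ over $\mathbb F_3$, the events $\{Gy=x\}$ are pairwise independent and have total probability one. Their union has limiting probability about $0.70>1-e^{-1}$. The converse must exclude such higher-order structure.
\end{enumerate}

\subsection{Counting Nearby Codewords}
Fix a letter $a$ with $\delta_a<\frac12$, and put $\tau=\log\frac{1-\delta_a}{\delta_a}$. Call $z^n$ \emph{typical} if $a$ occurs in it at least $n\Pr(Z=a)/2$ times. Atypical sequences have exponentially small probability. Fix a typical $z^n$, and let $W(x^n|y^n)$ be the product channel with crossover probabilities $\delta_{z_i}$. For a codeword $y^n$, define its \emph{score}
\[
\imath(x^n,y^n)-\log M+\tfrac12\log n,\qquad\text{where }\imath(x^n,y^n):=\log\big(2^nW(x^n|y^n)\big).
\]
For uniform $X^n$, let $\theta(v)$ be the expected number of codewords of score at least $v$, and let $h(v)$ be the probability that there is none. The function $\theta$ is the same for all codebooks of size $M$. Also put $\xi:=\big(\sum_i(\log2-\Hb(\delta_{z_i}))-\log M\big)/\sqrt n$.

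\begin{lemma}\label{lem:count}
There is a constant $K$ such that, for large $n$ and typical $z^n$,
\begin{align}
\theta(v)&\le Ke^{-v}&&\text{for all $v$ and $M$},\label{eq:up}\\
\theta(v)&\ge e^{-v-K(1+\xi^2)}&&\text{if }|v|\le\sqrt n\text{ and }|\xi|\le\log n.\label{eq:low}
\end{align}
\end{lemma}
\begin{proof}
Let $V$ be the score of $y^n$ when $X^n\sim W(\cdot|y^n)$. A change of measure gives
\begin{align}
\theta(v)=\sqrt n\,\E\big[e^{-V}\one\{V\ge v\}\big].\label{eq:com}
\end{align}
The coordinates with $z_i=a$ contribute $-\tau$ times a binomial variable with $\Theta(n)$ trials, independently of the other coordinates. So every interval of length $\tau$ has probability $O(n^{-1/2})$, and summing over such intervals proves~\eqref{eq:up}. With probability at least $\frac12$, the other coordinates contribute within $O(\sqrt n)$ of their mean. In that case some value of the binomial variable within $O((1+|\xi|)\sqrt n)$ of its mean puts $V$ in $[v,v+\tau]$. By Stirling's formula, this value has probability at least $n^{-1/2}e^{-O(1+\xi^2)}$. This proves~\eqref{eq:low}.
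\end{proof}

\section{Achievability Proofs}
\subsection{The Random Coding Bound}
For a random codebook, the mean of $h(v)$ is $h_\rc(v)=(1-\theta(v)/M)^M\le e^{-\theta(v)}$. Suppose that $\log M=nR+O(\sqrt n)$, and let $\mathcal T$ be the event that $Z^n$ is typical and $|\xi|\le\log n$. Hoeffding's inequality gives $\Pr(\mathcal T^c)=o(1/n)$. We claim that
\begin{align}
\lim_{L\to\infty}\limsup_{n\to\infty}\E\Big[\one_{\mathcal T}\int_{-\infty}^{-L}h_\rc(v)\,\mathrm dv\Big]=0.\label{eq:tail}
\end{align}
All scores are $O(n)$ and $h_\rc$ is nondecreasing, so by~\eqref{eq:low} the range $v<-\sqrt n$ contributes $o(1)$. The rest is at most $\int_{L-K(1+\xi^2)}^\infty\exp(-e^s)\,\mathrm ds$. Since $\E\xi^4$ is bounded, \eqref{eq:tail} follows.

\subsection{Evaluation in the Hamming Case}
Parametrize $\log M=nR+O(\sqrt n)$ by the real number $\rho=n\delta+O(\sqrt n)$ with
\begin{align}
\log M=\mathcal L_n(\rho)+\gamma-\lambda/2.\label{eq:rho}
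\end{align}
Let $\theta_r=M2^{-n}\sum_{i\le r}\binom ni$. Stirling's formula gives
\begin{align}
\theta_r=e^{\lambda(r-\rho)+o(1)}\quad\text{for bounded }r-\rho.\label{eq:theta}
\end{align}
Moreover, $\theta_{r+1}/\theta_r\ge(n-r)/(r+1)$, which gives the geometric tails needed below for dominated convergence. Let $d$ be the distance from $X^n$ to the random codebook. Then $\Pr(d>r)=(1-\theta_r/M)^M$, while $\Pr(\lceil\rho+S_1\rceil>r)=\exp(-e^{\lambda(r-\rho)})$. Hence
\begin{align}
nD_\rc(n,M)=\E d=\Theta_1(\rho)+o(1),\qquad\operatorname{Var}d=O(1).\label{eq:Drc}
\end{align}

We use the lattice Edgeworth expansion~\cite[Sec.~XVI.4]{Feller}. If $J\sim\mathrm{Bin}(n,\delta)$, then uniformly over integers $j$,
\[
\Pr(J\le j)=F_n(j+\tfrac12)+o(n^{-1/2}),\qquad F_n(n\delta+\sigma t):=1-\mathsf Q(t)-\frac{m(t^2-1)e^{-t^2/2}}{6\sigma\sqrt{2\pi}} .
\]
Here $F_n''=O(1/n)$. Applying this with parameter $\frac12$ and using~\eqref{eq:Drc}, the mean excess-distortion probability in Theorem~\ref{thm:const}(iii) is
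\begin{align}
\mathsf Q\big(q+2(x_n'-\Theta_1(\rho))/\sqrt n\big)+o(n^{-1/2}).\label{eq:Erc}
\end{align}

For the BSC, $P_\rc=(2^n/M)\E[\delta^d(1-\delta)^{n-d}]$. Let $G$ be independent of $J$ with $\Pr(G=j)=(1-e^{-\lambda})e^{-\lambda j}$ for $j\ge0$, so that $\E G=\delta/m$. Summation by parts gives
\[
P_\rc=\sum_{r\ge0}\Pr(J+G=r)\,\frac{\Pr(d\le r)}{\theta_r}.
\]
We have $\Pr(\mathcal E/\mathcal U>\theta)=(1-e^{-\theta})/\theta$. The atoms of $J+G$ are $O(n^{-1/2})$, and the range $|r-\rho|>n^{2/3}$ is negligible. Thus, with $S_2$ independent of $(J,G)$,
\begin{align}
P_\rc=\Pr\big(J\le\lceil\rho+S_2\rceil-1-G\big)+o(n^{-1/2})=F_n\big(\Theta_2(\rho)-\tfrac1{2m}\big)+o(n^{-1/2}).\label{eq:Prc}
\end{align}

\section{Converse Proofs}
Fix $\delta\in(0,\frac12)$, and put $p=1-\delta$, $m=1-2\delta$ and $\tau=\log(p/\delta)$. We will often use the identity
\begin{align}
e^{-\tau s}=1-(s-m)\sinh\tau,\qquad s=\pm1.\label{eq:lin}
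\end{align}

\subsection{Covering Systems and Limit Types}
A \emph{system} of length $n$ has a random state $\omega=(x,u)$, with law $\PP$. Here $x$ is uniform on $\{0,1\}^n$, and $u$ is an independent variable with finitely many values. The system has finitely many indices $c$, each with a word $y_c\in\{0,1\}^n$ and an integer offset $o_c(u)$. The \emph{level} of $c$ is $\ell_c(\omega)=d_{\mathrm H}(x,y_c)+o_c(u)$. Put
\[
N_r:=\#\{c:\ell_c\le r\},\qquad\theta_r:=\E N_r,\qquad h_r:=\PP(N_r=0).
\]
A sequence of systems with lengths tending to infinity is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] For some constant $K$, $\theta_r\le Ke^{\tau r}$ for all $r\in\mathbb Z$.
\item[(A2)] For all $r$ and $\eta>0$, $\E\#\{c:\ell_c\le r,\ |d_{\mathrm H}(x,y_c)-n\delta|>\eta n\}\to0$.
\end{enumerate}
The \emph{sign} of $c$ at coordinate $i$ is $+1$ if $x_i=y_{c,i}$ and $-1$ otherwise. Flipping $x_i$ adds this sign to $\ell_c$ and reverses all signs at $i$. The \emph{type} of a $k$-tuple of indices is the empirical distribution on $\{\pm1\}^k$ of its $n$ sign patterns. Distances between types are measured in $\ell^1$.

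\begin{definition}
A distribution $\pi$ on $\{\pm1\}^k$ is a \emph{limit type} of order $k$ if there is an $L$ such that, for every $\eta>0$,
\[\limsup_{n\to\infty}\PP\big(\text{some $k$ distinct indices have levels in $[-L,L]$ and type within $\eta$ of $\pi$}\big)>0.\]
\end{definition}

Marginals and permutations of limit types are limit types. By (A2), every coordinate of a limit type has mean $m$. A finite covering of the simplex gives the following fact.
\begin{enumerate}
\item[(T)] For fixed $k,L,\eta$, with probability tending to one, every $k$-tuple of distinct indices with levels in $[-L,L]$ has type within $\eta$ of a limit type.
\end{enumerate}

\begin{proposition}[Poisson comparison]\label{prop:main}
There is an absolute constant $\delta_0<\frac12$ such that every admissible sequence has the following properties.
\begin{enumerate}
\item[(a)] If $\delta\ge\delta_0$, then $\liminf_n\sum_{r\le r_0}(h_r-e^{-\theta_r})\ge0$ for every $r_0$.
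\item[(b)] For any $\delta$, suppose that in every limit type of order two the coordinates are independent or equal. Then $\liminf_n(h_r-e^{-\theta_r})\ge0$ for every $r$.
\end{enumerate}
\end{proposition}

\subsection{Entropy Constraints on Limit Types}
For a limit type $\pi$ of order $j$, define $\Delta(\pi):=\log\E_\pi e^{-\tau(s_1+\dots+s_j)}$. By~\eqref{eq:lin}, it vanishes when the coordinates are independent.

\begin{lemma}\label{lem:ent}
\begin{enumerate}
\item[(a)] Every limit type satisfies $\Delta(\pi)\ge0$. In particular, its pairwise covariances are nonnegative.
\item[(b)] Take a limit type of order $j+1$. Let $\pi$ be the law of its first $j$ coordinates $s$, and let $\mu(s)=\E[s_{j+1}-m\mid s]$. If $\pi(s)>0$, then $\pi(-s)>0$ and
\begin{align}
\mu(s)+\mu(-s)\le\frac{\Delta(\pi)}{\pi(s)\sinh\tau}.\label{eq:key}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a small $\eta>0$. Pass to a subsequence on which the event in the definition of a limit type has probability at least $g>0$. Draw $\omega$ from $\PP$ conditioned on this event. Let $(A,c)$ be a witnessing tuple, chosen as a function of $\omega$, where $A$ consists of $j$ indices. For part (a), omit $c$.

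Take a large integer $T$ and put $t_s=\lfloor T\pi(s)\rfloor$. Write $a\lesssim b$ if $(a-b)/T$ has nonpositive upper limit as $n\to\infty$, then $T\to\infty$, then $\eta\to0$. Terms of size $O(\eta T+\log T+\log(1/g))$ are thus negligible.

For a random state $\tilde\omega$ and a random tuple $B$, define
\[
\sH(\tilde\omega,B):=H(\tilde\omega,B)+\E\log\PP(\tilde\omega)=H(B|\tilde\omega)-D(P_{\tilde\omega}\|\PP).
\]
Flipping bits does not change the term $\E\log\PP(\tilde\omega)$. Initially, $\sH(\omega,A)=\sH(\omega,A,c)\ge\log g$.

\emph{Step 1: flipping increases entropy.} Call the coordinates at which $A$ has pattern $s$ \emph{class $s$}. Given $\omega$, choose independent uniform subsets $F_s$ of class $s$ with $|F_s|=t_s$. For a set $\mathcal S\subseteq\operatorname{supp}\pi$, let $\omega^{\mathcal S}$ be obtained by flipping $\bigcup_{s\in\mathcal S}F_s$. For $\mathcal S\subseteq\mathcal S'$,
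\begin{align}
\sH(\omega^{\mathcal S'},A)-\sH(\omega^{\mathcal S},A)
&=H(\omega^{\mathcal S'}|\omega^{\mathcal S},A)-H(\omega^{\mathcal S}|\omega^{\mathcal S'},A)\notag\\
&\ge\sum_{s\in\mathcal S'\setminus\mathcal S}t_s\log\frac{\pi(s)-\eta}{\pi(-s)+2\eta}-o(1).\label{eq:flip}
\end{align}
To bound the first conditional entropy from below, condition also on $\omega$ and count the choices of the sets $F_s$. To bound the second from above, note that $F_s$ lies in class $-s$ after it is flipped, and count again.

\emph{Step 2: the total increase is limited.} Let $\omega''$ be the state after all the flips. Given $\omega$, the set $\bigcup_sF_s$ is uniform on a family of sets of size $T'=\sum_st_s$. By Stirling's formula, this family contains a fraction $e^{-O(\eta T+\log T)}$ of all sets of that size. Flipping a uniform set of size $T'$ preserves $\PP$. Hence $D(P_{\omega''}\|\PP)\lesssim0$.

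Each member $c_i$ of $A$ has level at most $r=mT+O(1)$ at $\omega''$. Jensen's inequality and (A1) give $\sH(\omega'',c_i)\le\log\theta_r\lesssim\tau mT$. Subadditivity of $H(A|\omega'')$ now gives
\begin{align}
\sH(\omega'',A)\lesssim j\tau mT.\label{eq:total}
\end{align}
Comparing~\eqref{eq:flip} with~\eqref{eq:total} shows that $\pi(-s)>0$ whenever $\pi(s)>0$. With $f(s)=\log(\pi(s)/\pi(-s))$, it also shows that $\E_\pi f\le j\tau m$. Substituting $-s$ for $s$ and using Jensen's inequality,
\begin{align}
\Delta(\pi)=\log\E_\pi e^{\tau\sum_is_i-f(s)}\ge j\tau m-\E_\pi f\ge0.\label{eq:slack}
\end{align}
For $j=2$, \eqref{eq:lin} gives $e^{\Delta(\pi)}=1+\operatorname{Cov}(s_1,s_2)\sinh^2\tau$. This proves (a).

\emph{Step 3: flipping one class.} Fix $s$ with $\pi(s)>0$, and put $t=t_s$ and $\omega'=\omega^{\{s\}}$. Apply~\eqref{eq:flip} to the remaining classes and use~\eqref{eq:total} and~\eqref{eq:slack}. This gives
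\begin{align}
\sH(\omega',A)\lesssim tf(s)+T\Delta(\pi).\label{eq:e1}
\end{align}
Put $\Lambda(s)=\log(1-\mu(s)\sinh\tau)=\log\E[e^{-\tau s_{j+1}}|s]$ and $\nu=m+\mu(s)$.

Given $(\omega',A,c)$, consider the distribution on class $-s$ that weights each coordinate by $e^{-\tau s'}$, where $s'$ is the sign of $c$ there at $\omega'$. Its normalizing constant is $n\pi(-s)e^{\Lambda(-s)+O(\eta)}$. On $F_s$, the mean of $s'$ is $-\nu+O(\eta)$. Comparing the law of $F_s$ with $t$ independent draws from this distribution gives
\[
H(\omega|\omega',A,c)\lesssim t\big[\log(n\pi(-s))+\Lambda(-s)-\tau\nu\big]-\log t!\,.
\]
On the other hand, $H(\omega'|\omega,A,c)\gtrsim t\log(n\pi(s))-\log t!$. Therefore
\begin{align}
\sH(\omega',A,c)\gtrsim t\big[f(s)+\tau\nu-\Lambda(-s)\big].\label{eq:e2}
\end{align}

\emph{Step 4: describing the last index.} Let $\mathcal K$ be the set of indices $c'$ such that, at $\omega'$, the tuple $(A,c')$ has type within $2\eta$ of the given limit type and $|\ell_{c'}|\le L+t$. This set is determined by $(\omega',A)$ and contains $c$. With $Y=\sum_{c'\in\mathcal K}e^{-\tau\ell_{c'}(\omega')}$, the Gibbs inequality gives
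\[
H(c|\omega',A)\le\tau\E\ell_c(\omega')+\log\E Y .
\]
The first term is $\lesssim t\tau\nu$. For the second, note that $c'$ can belong to $\mathcal K$ only if, at $\omega$, the type of $(A,c')$ is within $3\eta$ of the limit type and $|\ell_{c'}|\le L+2t$. For each such $c'$, averaging over $F_s$ gives
\[
\E\big[e^{-\tau\ell_{c'}(\omega')}\,\big|\,\omega\big]\le e^{-\tau\ell_{c'}(\omega)}e^{t\Lambda(s)+O(\eta T)+o(1)} .
\]
By (A1), the sum of $e^{-\tau\ell_{c'}(\omega)}$ over these indices has mean at most $K(2L+4t+1)/g$. Hence
\begin{align}
H(c|\omega',A)\lesssim t\big[\tau\nu+\Lambda(s)\big].\label{eq:e3}
\end{align}
Since $\sH(\omega',A,c)=\sH(\omega',A)+H(c|\omega',A)$, inequalities \eqref{eq:e1}--\eqref{eq:e3} give $-\Lambda(s)-\Lambda(-s)\le\Delta(\pi)/\pi(s)$. Finally, $-\Lambda(\pm s)\ge\mu(\pm s)\sinh\tau$, which proves~\eqref{eq:key}.
\end{proof}

\subsection{Pairs Control All Dependence}
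For a distribution $\pi$ on $\{\pm1\}^k$, let $\bk(\pi)$ be the maximum of zero and its pairwise covariances. Let $\pi_0$ denote a product distribution whose coordinates have mean $m$. Put $\zeta:=1/(20m)$.

\begin{lemma}\label{lem:pairs}
Let $\pi$ be a limit type of order $k$, and write $\bk=\bk(\pi)$.
\begin{enumerate}
\item[(a)] If $\bk=0$, then $\pi=\pi_0$.
\item[(b)] There is an absolute constant $m_0\in(0,\frac1{20}]$ such that if $m\le m_0$, $k\ge3$ and $\bk\zeta^{k-2}\le1$, then $|\pi/\pi_0-1|\le\frac13\bk\zeta^{k-2}$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\kappa_S=\E_\pi\prod_{i\in S}(s_i-m)$. Orthogonal expansion under $\pi_0$ gives
\begin{align}
\frac{\pi(s)}{\pi_0(s)}-1=\sum_{|S|\ge2}\kappa_S\prod_{i\in S}\frac{s_i-m}{1-m^2}.\label{eq:exp}
\end{align}
Let $j=k-1$ and $A=\{1,\dots,j\}$, and write the marginal on $A$ as $\pi_A=\pi_0(1+g)$. The same expansion shows that the function $\mu$ in Lemma~\ref{lem:ent} equals $G/(1+g)$, where
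\[
G(s)=\sum_{\emptyset\ne S\subseteq A}c_S\prod_{i\in S}(s_i-m),\qquad c_S:=\frac{\kappa_{S\cup\{k\}}}{(1-m^2)^{|S|}} .
\]

(a) For $k\le2$, the claim follows from Lemma~\ref{lem:ent}(a). For $k\ge3$, we may assume by induction that all proper marginals are products. Then $\Delta(\pi_A)=0$, and~\eqref{eq:key} reads
\[
c_A\Big[\prod_{i\in A}(s_i-m)+\prod_{i\in A}(-s_i-m)\Big]\le0\quad\text{for all }s.
\]
As $j\ge2$, the bracket has strictly opposite signs at $(1,\dots,1)$ and $(-1,1,\dots,1)$. Hence $c_A=0$.

(b) Put $a_i=3\cdot7^i$ if $i=2$ or $i$ is odd, and $a_i=3\cdot7^i/m$ otherwise. We prove by induction on $|S|\ge2$ that
\begin{align}
|\kappa_S|\le a_{|S|}(1-m^2)^{|S|-1}\bk.\label{eq:ind}
\end{align}
For pairs, this follows from Lemma~\ref{lem:ent}(a). For the inductive step, keep $\bk$ fixed and pass to the marginal on $S$. We may thus take $S=\{1,\dots,k\}$ with $k\ge3$, and we still have $\bk\le(20m)^{k-2}$.

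Put $b=3^k\bk\max_{2\le i<k}a_i$. The inductive hypothesis gives $|g|\le b$ and $|G|\le b+2^j|c_A|$. If $m_0$ is small enough, then
\begin{align}
b^2\le\bk,\qquad 2^kb\le\begin{cases}1/4,&k=3,\\ m/4,&k\ge4,\end{cases}\qquad 3^k\max_{2\le i\le k}a_i\le\tfrac13\zeta^{k-2}.\label{eq:small}
\end{align}
Indeed, since $\bk\le(20m)^{k-2}$, each requirement follows from one of the form $C^km^{e}\le1$ with $C$ absolute and $e\ge k/5$. For small $m_0$ we also have $\sinh\tau\le3m$, $a_i(3m)^{i-2}\le a_2$ and $a_im^{i-1}\le1$ for all $i\ge2$.

By~\eqref{eq:lin} and the inductive hypothesis,
\[
\Delta(\pi_A)\le\sum_{S'\subseteq A,\,|S'|\ge2}|\kappa_{S'}|\sinh^{|S'|}\tau\le2^ja_2\bk\sinh^2\tau.
\]
Also $\pi_A(s)\ge3^{-j}/2$. Thus~\eqref{eq:key} gives $\mu(s)+\mu(-s)\le6^ka_2m\bk\le6^k\bk$. Since $|G-\mu|\le2b|G|$, we obtain
\[
\tfrac12\big(G(s)+G(-s)\big)\le\alpha:=6^k\bk+2^kb|c_A|\quad\text{for all }s.
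\]
Let $\hat G(T)$ be the mean of $G(s)\prod_{i\in T}s_i$ under the \emph{uniform} distribution. Then
\[
\hat G(T)=\sum_{S'\supseteq T,\ S'\neq\emptyset}c_{S'}(-m)^{|S'\setminus T|},\qquad\text{so}\quad|\hat G(\emptyset)|\le2^j\bk+m^2|c_A| .
\]
If $T$ is nonempty and $|T|$ is even, the functions $1\pm\prod_{i\in T}s_i$ are even, nonnegative and of mean one. Averaging $G$ against them gives
\begin{align}
|\hat G(T)|\le\alpha-\hat G(\emptyset)\le7^k\bk+(2^kb+m^2)|c_A|.\label{eq:walsh}
\end{align}
If $k$ is odd, take $T=A$. Then $\hat G(T)=c_A$, and \eqref{eq:small} and~\eqref{eq:walsh} give $|c_A|\le2\cdot7^k\bk$. If $k$ is even, take $T=A\setminus\{j\}$. Then $\hat G(T)=c_T-mc_A$ and $|c_T|\le3\cdot7^{k-1}\bk$, so $\frac m2|c_A|\le10\cdot7^{k-1}\bk$. In both cases $|c_A|\le a_k\bk$, which is~\eqref{eq:ind}. Substituting~\eqref{eq:ind} into~\eqref{eq:exp} and using the last part of~\eqref{eq:small} proves (b).
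\end{proof}

\subsection{A Potential Function}
Set $\delta_0=(1-m_0)/2$. Write $\pi(+)$ for the probability that all signs are $+1$. Proposition~\ref{prop:main} would follow from the inequality $\pi(+)\ge p^k$, which we cannot prove in general. We prove it up to a correction that will telescope. For $\pi$ of order $k$, define
\[
\chi(\pi):=\min\{1,\bk(\pi)\zeta^{k-1}\},\qquad\chi^-(\pi):=\sum_{S\subseteq\{1,\dots,k\}}\pi\big(\{i:s_i=-1\}=S\big)\,\chi(\pi_S),
\]
where $\pi_S$ is the marginal on $S$. For $k\le1$ we have $\chi=0$. For $k=0$ we put $\pi(+)=1$.

\begin{lemma}\label{lem:pot}
If $\delta\ge\delta_0$, every limit type of order $k$ satisfies
\begin{align}
\pi(+)\big(1-\chi(\pi)\big)+\chi^-(\pi)\ge p^k.\label{eq:pot}
\end{align}
\end{lemma}
\begin{proof}
For $k\le1$ there is equality. For $k=2$, $\pi(+)=p^2+\bk/4$ and $\pi(-1,-1)=\pi(+)-m$. The left side is then at least $p^2+\bk/4-m\zeta\bk\ge p^2$.

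Let $k\ge3$, and suppose that the pair $\{1,2\}$ has covariance $\bk$. If $\bk\zeta\ge1$, then $\chi(\pi_S)=1$ for all $S\supseteq\{1,2\}$. Hence $\chi^-(\pi)\ge\delta^2\ge p^3\ge p^k$.

Otherwise, let $j$ be the largest integer in $[3,k]$ with $\beta:=\bk\zeta^{j-2}\le1$. Let $\pi'$ be the marginal on the first $j$ coordinates. Lemma~\ref{lem:pairs}(b) gives $\pi'\ge(1-\beta/3)\pi_0$. Summing over the sets $S\supseteq\{1,2\}$,
\[
\chi^-(\pi')\ge(1-\beta/3)\Big[\delta^j\chi(\pi')+\bk\zeta^{j-1}\big(\delta^2(\delta+p/\zeta)^{j-2}-\delta^j\big)\Big].
\]
Since $\delta/p\ge1-2m$,
\[
\delta^2(\delta+p/\zeta)^{j-2}\ge p^j(1-2m)^2(1+18m)\ge p^j\big(1+\tfrac1{2\zeta}\big).
\]
Using $\bk\zeta^{j-1}\ge\chi(\pi')$, we obtain $\chi^-(\pi')\ge(1-\beta/3)p^j(\chi(\pi')+\beta/2)$. Therefore
\[
\pi'(+)(1-\chi(\pi'))+\chi^-(\pi')\ge(1-\beta/3)(1+\beta/2)p^j\ge p^j .
\]
If $j=k$, this is~\eqref{eq:pot}. If $j<k$, then $\chi(\pi')=1$. Since $\chi(\pi_S)$ increases with $S$, we get $\chi^-(\pi)\ge\chi^-(\pi')\ge p^j\ge p^k$.
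\end{proof}

\subsection{Proof of the Poisson Comparison}
\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{One independent step.} Form a new system by adding to every offset an independent sign of mean $m$, included in $u$. Mark its quantities with a prime. Then $\theta'_r=p\theta_{r-1}+\delta\theta_{r+1}$. Since $pe^{-\tau}+\delta e^\tau=1$, the new sequence is admissible with the same $K$. Its limit types are limit types of the original sequence.

Let $B_r$ be the set of indices with level $r$ or $r+1$, and let $\hat\pi_r$ be its type. Flipping a uniform coordinate preserves $\PP$. After the flip, an index has level at most $r$ precisely if it had level at most $r-1$, or belonged to $B_r$ and had sign $-1$. With (A2), this gives $\theta'_r=\theta_r+o(1)$. It also gives the first of the identities
\begin{align}
h_r=\E\big[\one\{N_{r-1}=0\}\,\hat\pi_r(+)\big],\qquad h'_r=\E\big[\one\{N_{r-1}=0\}\,p^{|B_r|}\big].\label{eq:step}
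\end{align}
The sizes $|B_r|$ are tight by (A1). By (T), an inequality between bounded continuous functions of limit types may therefore be applied to $\hat\pi_r$ inside these expectations, with an error $o(1)$.

In case (b), keep one representative of each class of equal coordinates in a limit type. The representatives are independent by Lemma~\ref{lem:pairs}(a). Thus $\pi(+)\ge p^k$, and $h_r\ge h'_r-o(1)$.

In case (a), put $\Phi_r=\E[\one\{N_{r-1}=0\}\hat\pi_r(+)\chi(\hat\pi_r)]\ge0$. Let $\omega^i$ be $\omega$ with coordinate $i$ flipped. We have $N_{r-1}(\omega)=0$ if and only if, at $\omega^i$, $N_{r-2}=0$ and all members of $B_{r-1}$ have sign $+1$ at $i$. In that case $B_{r-1}(\omega^i)$ consists of the members of $B_r(\omega)$ whose sign at $i$ is $-1$ at $\omega$. One flip changes a type by at most $2/n$. Averaging over $(\omega,i)$ gives
\[
\Phi_{r-1}=\E\big[\one\{N_{r-1}=0\}\,\chi^-(\hat\pi_r)\big]+o(1).
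\]
Lemma~\ref{lem:pot} and~\eqref{eq:step} now yield $h_r-h'_r\ge\Phi_r-\Phi_{r-1}-o(1)$. Sum over $-L\le r\le r_0$, and then let $L\to\infty$. Since $\Phi_{-L-1}\le\theta_{-L}$ and $|h_r-h'_r|\le Ke^{\tau r}$, we obtain $\liminf_n\sum_{r\le r_0}(h_r-h'_r)\ge0$.

\emph{Many independent steps.} By iteration, both conclusions hold with $h'_r$ replaced by $h_r^{(t)}$, the value after any fixed number $t$ of independent steps. Let $\Sigma_t$ be a sum of $t$ independent signs of mean $m$, and put $p_c=\Pr(\ell_c+\Sigma_t\le r\mid\omega)$. Then
\[
h_r^{(t)}=\E\prod_c(1-p_c),\qquad\E\sum_cp_c=\theta_r+o(1).
\]
On $\{N_{-L}=0\}$, every $p_c$ is at most $e_t:=\Pr(\Sigma_t\le r+L)$, which tends to zero as $t\to\infty$ because $m>0$. On this event $1-p_c\ge\exp(-p_c/(1-e_t))$. Jensen's inequality gives
\[
h_r^{(t)}\ge\exp\Big(-\frac{\theta_r+o(1)}{1-e_t}\Big)-Ke^{-\tau L}.
\]
Let $n$, $t$ and $L$ tend to infinity in this order. This proves (b). It also proves (a), since $|h_r^{(t)}-e^{-\theta_r}|\le Ke^{\tau r}$ is summable over $r\le r_0$.
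\end{proof}

\subsection{Completion of the Converses}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence of codebooks and typical $z^n$, and fix $v_0$. Let $x$ consist of the source bits with $z_i=a$, let $u$ consist of the other bits, and put $\delta=\delta_a$. The score of codeword $c$ has the form $b_c(u)-\tau d_{\mathrm H}(x,y_c)$. With $o_c=-\lfloor(b_c-v_0)/\tau\rfloor$, its level is at most $r$ exactly when its score is at least $v_0-\tau r$. Condition (A1) follows from~\eqref{eq:up}. Condition (A2) follows from the change of measure in~\eqref{eq:com}, because an atypical error fraction has exponentially small probability under $W$.

Put $f(v)=h(v)-e^{-\theta(v)}$, so that $|f(v)|\le Ke^{-v}$. Proposition~\ref{prop:main}(a) gives $\liminf_n\sum_{j\ge0}f(v_0+j\tau)\ge0$. Integrating over $v_0\in[v_1,v_1+\tau)$ and using Fatou's lemma,
\begin{align}
\liminf_{n\to\infty}\int_{v_1}^\infty f(v)\,\mathrm dv\ge0\quad\text{for every }v_1.\label{eq:icx}
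\end{align}
The sequence was arbitrary, so this holds uniformly over codebooks and typical $z^n$.

For the source, the score is a constant minus $\lambda$ times the total distortion. Given $z^n$, the expected total distortion of the codebook minus that of the random codebook is therefore
\[
\frac1\lambda\int(h-h_\rc)\,\mathrm dv\ge\frac1\lambda\int_{-L}^\infty f\,\mathrm dv-\frac1\lambda\int_{-\infty}^{-L}h_\rc\,\mathrm dv .
\]
Average over $\mathcal T$, and use~\eqref{eq:tail}, \eqref{eq:icx} and $\Pr(\mathcal T^c)=o(1/n)$. This proves~\eqref{eq:src}.

For the channel, the probability of correct decoding given $z^n$ is
\[
\frac1M\sum_{x^n}\max_cW(x^n|y_c^n)=\frac1{\sqrt n}\int e^v(1-h(v))\,\mathrm dv.
\]
As $h_\rc\le e^{-\theta}$, it suffices to show that $\liminf_n\int e^vf\,\mathrm dv\ge0$. The weight $\min\{e^v,e^L\}\one\{v\ge-L\}$ is a positive mixture of the indicators $\one\{v\ge v_1\}$ with $|v_1|\le L$. By~\eqref{eq:icx}, its integral against $f$ has nonnegative lower limit. Since $f\ge-1$ and $f\ge1-\theta-e^{-\theta}\ge-\theta^2/2$, the rest of the weight $e^v$ contributes at least $-(1+K^2/2)e^{-L}$. Letting $L\to\infty$ proves~\eqref{eq:ch}.
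\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
We first show that random codes are optimal in (iii). Let $h_r$ be the probability that $X^n$ is farther than $r$ from the codebook. The excess-distortion probability is $\sum_rb_rh_r$, where $b_r=\Pr(\sum_iB_i=\lfloor n(\delta+\frac12)\rfloor-r)$. We have $b_r=O(n^{-1/2})$ for all $r$, and $b_r=b_{\lfloor\rho\rfloor}+o(n^{-1/2})$ for bounded $r-\rho$. The systems with offsets $-\lfloor\rho\rfloor$ are admissible, as above. Proposition~\ref{prop:main}(a) and dominated convergence give
\[
\sum_{r\le\lfloor\rho\rfloor+L}b_r(h_r-e^{-\theta_r})\ge-o(n^{-1/2}).
\]
For the random codebook, the terms with $r>\lfloor\rho\rfloor+L$ sum to at most $n^{-1/2}$ times a quantity that vanishes as $L\to\infty$. Hence~\eqref{eq:Erc} is the optimal excess-distortion probability.

In all three problems, the optimal performance is monotone in $M$. By Theorem~\ref{thm:main} and \eqref{eq:Drc}--\eqref{eq:Prc}, the critical values of $\rho$ satisfy, respectively,
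\[
\Theta_1(\rho)=n\delta+o(1),\qquad\Theta_2(\rho)=x_n+o(1),\qquad\Theta_1(\rho)=x'_n+o(1).
\]
The inverses $\Theta_i^{-1}$ are uniformly continuous. If $\Theta_i(\rho)=x+o(1)$, then~\eqref{eq:rho} becomes $\log M=\mathcal L_n(x)+\gamma+\lambda\E S_i+\psi_i(x)+o(1)$. This gives the three expansions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $\theta=M2^{-n}\sum_{i\le n\delta}\binom ni$. By Stirling's formula, the claimed bound is $\liminf_n\theta\ge\log(1/\eps)$. We may pass to a subsequence on which $\theta$ is bounded. The systems with offsets $-\lfloor n\delta\rfloor$ are then admissible, and $M2^{-n}\le e^{-n\Hb(\delta)+o(n)}$.

Consider a pair type $\pi$, and put $l=n\pi(s_1\ne s_2)$. For two codewords at distance $l$, at most $e^{nH(\pi)}/\binom nl$ source words produce this type. By~\eqref{eq:spec}, the expected number of pairs of type $\pi$ is at most
\[
e^{o(n)}\Big(e^{n[H(\pi)-\Hb(\delta)-\Hb(l/n)]}+e^{n[H(\pi)-2\Hb(\delta)]}\Big).
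\]
Suppose that $s_1$ and $s_2$ have mean $m$ and are neither independent nor equal. The second exponent is then negative. So is the first, because independence of $s_1$ and $s_1s_2$ would give $m=m\E[s_1s_2]$. By continuity, and since there are polynomially many types, such a distribution is not a limit type. Proposition~\ref{prop:main}(b) gives $\eps\ge e^{-\theta}-o(1)$.

Conversely, a random codebook has mean excess-distortion probability at most $e^{-\theta}$. By Markov's inequality, it satisfies~\eqref{eq:spec}, with $n^2$ in place of $e^{o(n)}$, with probability $1-O(1/n)$. Hence some codebook with $\theta=\log(1/\eps)+o(1)$ meets both requirements.
\end{proof}

\section{Conclusion and Future Work}
We showed that random codes attain the constant term for a class of finite-alphabet sources and channels that includes the binary symmetric source and the BSC at low rates.

We conjecture that $h_r\ge e^{-\theta_r}-o(1)$ for every admissible sequence and every $\delta\in(0,\frac12)$. This would remove both $\delta_0$ and condition~\eqref{eq:spec}. By Lemma~\ref{lem:ent}(a) and Proposition~\ref{prop:main}(b), a counterexample must have a limit type of order two with correlation strictly between zero and one. We do not know whether such limit types exist. Asymmetric sources and larger reproduction alphabets, which are needed for the constant in~\eqref{eq:tan} in general, also remain open.

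\end{document}
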